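\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\cp{\mathbb CP^\infty}
\def\sk{\mathcal K}
\def\zk{\mathcal Z_{\mathcal K}}
\def\E{\mathcal E}
\def\G{\mathcal G}
\def\M{\mathcal M}
\def\pt{\mathit{pt}}
\def\pd{\partial\Delta}
\newcommand{\Dj}{\mathit{DJ}}
\DeclareMathOperator{\lk}{lk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Smallest complexes realising Whitehead products]{Smallest simplicial complexes realising iterated higher Whitehead products}
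\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abramyan and Panov assigned a substitution complex $\pd_w$ to every iterated higher Whitehead product $w$. They conjectured that it is the smallest simplicial complex for which $w$ is a nontrivial element of the homotopy groups of the moment-angle complex. We determine all $w$ for which this is true. The complex $\pd_w$ is always minimal. It is the smallest one if and only if every argument of every bracket of length at least three in $w$ is either a single higher product or an iterated ordinary product. For all other $w$ no smallest complex exists; the first such examples have six vertices. We also find the exact range of validity of the Abramyan--Panov criterion for the triviality of $w$. The proofs use the homology of homotopy fibres, the homotopy Lie algebra of a flag complex, and a relation which exchanges arguments between two brackets.
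\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A higher Whitehead product, in the sense of Hardie~\cite{Ha} and Porter~\cite{Po}, is the obstruction to extending a map from a fat wedge of spheres to the product of these spheres. Toric topology provides spaces in which such obstructions are governed by combinatorics. A simplicial complex $\sk$ on $m$ vertices gives a homotopy fibration
\[
  \zk\longrightarrow\Dj(\sk)=(\cp)^{\sk}\longrightarrow(\cp)^m,
\]
whose fibre is the moment-angle complex~\cite{BP}. The vertices give classes $\mu_i\in\pi_2(\Dj(\sk))$, and iterated higher Whitehead products of the $\mu_i$ lift to $\zk$. These products were studied in~\cite{PR,GT,IK,Ab}, relations among them in~\cite{KMY,GSS}, and iterated ordinary products in~\cite{PTV}.

Abramyan and Panov~\cite{AP} asked which complexes \emph{realise} a given bracket $w$, that is, make it defined and nontrivial. They constructed a realising complex $\pd_w$ by iterated substitution. Suppose that the arguments of $w=[w_1,\dots,w_k]$ are classes $\mu_i$ or nontrivial single (non-iterated) products. For such $w$ they proved that $w$ is defined if and only if $\pd_w\subset\sk$, and trivial if and only if $\sk$ contains the join $\Delta_w=\pd_{w_1}*\dots*\pd_{w_k}$ \cite[Theorem~5.2]{AP}; this extends a result of~\cite{Ab}. They conjectured that $\pd_w$ is the smallest complex realising $w$ for every $w$ \cite[Problem~5.5]{AP}. Zhuravleva~\cite[\S2]{Zh} asked whether the two criteria remain true for brackets of greater depth.

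We answer these questions for each bracket $w$. Call a bracket \emph{elementary} if it is a single product or is formed from the $\mu_i$ using only ordinary Whitehead products. Call $w$ \emph{tame} if every argument of every bracket of length at least three in $w$ is elementary. Our main result, Theorem~\ref{main}, is the equivalence
\[
  \pd_w\text{ is the smallest complex realising }w\quad\Longleftrightarrow\quad w\text{ is tame}.
\]
The complex $\pd_w$ is always minimal (Theorem~\ref{minimal}), so if $w$ is not tame, then there is no smallest complex at all. For instance, $\bigl[[[\mu_1,\mu_2],\mu_3,\mu_4],\mu_5,\mu_6\bigr]$ is realised by a complex with fewer faces than $\pd_w$ (Example~\ref{six}). The triviality criterion holds exactly when all the arguments of $w$ are elementary (Theorems~\ref{criterion} and~\ref{sharp}).

The meaning of an iterated higher product has to be fixed with some care, see~\cite{Sk}. The canonical representative of~\cite{AP} exists only when $\pd_w\subset\sk$, so it cannot be used to pose the problem. We use Porter's definition and ask, as is the case for the canonical representative, that each partial product be mapped to the full subcomplex on its own vertices. We call such choices \emph{local}. The inclusion $\pd_w\subset\sk$ for tame $w$, and the triviality criterion, are proved for arbitrary choices. In Section~\ref{classical} we show that the displayed equivalence also holds with Porter's full indeterminacy whenever each bracket in $w$ has some $\mu_i$ as an argument. This covers all nested products and the six-vertex counterexamples. For the remaining brackets, the nontriviality of $w$ in $\pd_w$ and in our counterexamples is proved in general only for local choices.

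The method of~\cite{AP} relies on the Hurewicz image in $H_*(\zk)$, which vanishes for brackets such as $[[\mu_1,\mu_2],[\mu_3,\mu_4]]$. We use instead the Hurewicz image in the homotopy fibre of the inclusion of a subcomplex (Section~\ref{essential}). The counterexamples come from a two-term case of the Jacobi-type identity of Grbi\'c, Simmons and Staniforth~\cite{GSS}.

\section{Preliminaries}

Simplicial complexes are finite and contain all their vertices. We write $\sk_I$ for the full subcomplex on $I$. For a nonempty set $\sigma$ of vertices, $\sk-\sigma$ is the subcomplex of faces which do not contain $\sigma$; it equals $\sk$ if $\sigma\notin\sk$. The polyhedral product $\Dj(\sk)=(\cp,\pt)^{\sk}$ is simply connected, and the coordinate projection retracts it onto $\Dj(\sk_I)$. Its cohomology is the face ring, with generators $v_i$ dual to the $\mu_i$ and relations $\prod_{i\in\sigma}v_i=0$ for $\sigma\notin\sk$. The space $\zk$ is its $2$-connected cover. See~\cite[Chapter~4]{BP} for these facts.

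Let $\M$ be a complex on $[k]=\{1,\dots,k\}$, and let $\sk_1,\dots,\sk_k$ have disjoint vertex sets. The \emph{substitution} $\M(\sk_1,\dots,\sk_k)$ consists of the sets $\sigma_1\sqcup\dots\sqcup\sigma_k$ with $\sigma_j\in\sk_j$ and $\{j:\sigma_j\ne\varnothing\}\in\M$. The space $\Dj(\M(\sk_1,\dots,\sk_k))$ is the polyhedral product over $\M$ of the pairs $(\Dj(\sk_j),\pt)$.

\begin{construction}[{\cite[Construction~4.4]{AP}}]\label{brackets}
A \emph{letter} $\mu_i$ is a bracket of dimension $2$ with support $\{i\}$, and $\pd_{\mu_i}$ is the vertex $i$. Let $w_1,\dots,w_k$, $k\ge2$, be brackets of dimensions $d_j$ with disjoint supports $I_j$. Then $w=[w_1,\dots,w_k]$ is a bracket of \emph{length} $k$, dimension $d=d_1+\dots+d_k-1$ and support $I=I(w)=I_1\sqcup\dots\sqcup I_k$. We put
\[
  \pd_w=\pd^{k-1}(\pd_{w_1},\dots,\pd_{w_k}),\qquad \Delta_w=\pd_{w_1}*\dots*\pd_{w_k}.
\]
The \emph{sub-brackets} of $w$ are $w$ itself and the sub-brackets of its arguments $w_j$. The order of arguments affects only signs, and we change it freely.
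\end{construction}

A bracket is \emph{single} if its arguments are letters. It is \emph{ordinary} if each of its sub-brackets is a letter or has length two, and \emph{elementary} if it is single or ordinary. It is \emph{tame} if its sub-brackets of length at least three have only elementary arguments.

The following notation is attached to $w=[w_1,\dots,w_k]$. Let $P=S^{d_1}\times\dots\times S^{d_k}$, and let $s_j\in H^{d_j}(P)$ be the standard generators. Let $T\subset P$ be the fat wedge and $\omega\colon S^d\to T$ the attaching map of the top cell. For $J\subset[k]$ let $P_J\subset P$ be the subproduct, $s_J=\prod_{j\in J}s_j$ and $I_J=\bigsqcup_{j\in J}I_j$. We write $P^{(j)}=P_{[k]\setminus j}$.

\begin{definition}
The only \emph{value} of a letter in $\sk$ is the class $\mu_i$. A \emph{defining system} for $w=[w_1,\dots,w_k]$ in $\sk$ consists of defining systems for the $w_j$, with values $x_j$, and a based map $f\colon T\to\Dj(\sk)$ whose restriction to $S^{d_j}$ represents $x_j$. Its \emph{value} is $f\circ\omega\in\pi_d(\Dj(\sk))\cong\pi_d(\zk)$. The system and its value are \emph{local} if the systems for the $w_j$ are local and $f(P_J)\subset\Dj(\sk_{I_J})$ for all $J\subsetneq[k]$.

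We say that $\sk$ \emph{realises} $w$ if $w$ has local values in $\sk$ and all of them are nonzero. It realises $w$ \emph{in the classical sense} if $w$ has values in $\sk$ and all of them are nonzero. A realising complex is the \emph{smallest} one if it is a subcomplex of every other.
\end{definition}

If $\pd_w\subset\sk$, we obtain the \emph{canonical} system inductively, by restricting to $T$ the product of the canonical maps $S^{d_j}\to\Dj(\pd_{w_j})$. It is local, and its value is the canonical representative of~\cite{AP,Zh}. This value is zero if $\Delta_w\subset\sk$, because $f$ then extends over~$P$.

Let $\psi\colon P\to P$ be the product of a degree $n$ self-map of $S^{d_1}$ with the identity maps. It preserves all the $P_J$ and multiplies $\pi_{d+1}(P,T)\cong\Z$ by $n$, so $\psi\circ\omega=n\omega$. Hence, for any map $f$ defined on $T$,
\begin{equation}\label{multiple}
  \text{if $f\circ\omega$ has finite order $n$, then $f\circ\psi$ extends over $P$.}
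\end{equation}

\begin{lemma}\label{basic}
\textup{(a)} If $\sk$ realises $w$ in one of the two senses, then it realises every sub-bracket of $w$ in the same sense.

\textup{(b)} A single bracket with support $I$ has a value in $\sk$ if and only if $\pd(I)\subset\sk$. If $I\notin\sk$, then all its values have infinite order.
\end{lemma}

\begin{proof}
(a) Suppose that $w_1$ has a (local) system with value zero. Take a (local) system for $w$ and replace $f$ by its composite with the projection $T\to P^{(1)}\subset T$. This gives a (local) system for $w$ whose last map extends over $P$, so its value is zero.

(b) This is essentially \cite[Proposition~3.3]{AP}. For $J\subsetneq I$ we have $f^*\prod_{i\in J}v_i=s_J\ne0$, so $J\in\sk$. If the value has finite order, the same argument applies to $J=I$ by~\eqref{multiple}.
\end{proof}

An ordinary bracket has exactly one value, and it is local. Thus the two notions of realisation agree for elementary brackets. We call an elementary bracket \emph{nontrivial in} $\sk$ if $\sk$ realises it.

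Finally, let $(X_j,A_j)$, $j\in[k]$, be pairs of simply connected based cell complexes. Let $F_j$ be the homotopy fibre of $A_j\to X_j$; it is connected. For nonempty $J\subset[k]$ put
\[
  W_J=\{y\in X_1\times\dots\times X_k: y_j\in A_j\text{ for some }j\in J\},\qquad W=W_{[k]}.
\]
Pulling back to the product of the path spaces gives the standard equivalence
\begin{equation}\label{join}
  \operatorname{hofib}\bigl(W_J\to X_1\times\dots\times X_k\bigr)\simeq\mathop{*}_{j\in J}F_j ,
\end{equation}
under which $W_J\subset W$ induces the inclusion of joins. In particular, all the $W_J$ are simply connected.

\section{Essential faces}\label{essential}

\begin{definition}
Let $(X,A)$ be a pair of simply connected based cell complexes, and let $F$ be the homotopy fibre of $A\to X$. A class $x\in\pi_d(X)$ is \emph{essential for} $(X,A)$ if $\partial x\in\pi_{d-1}(F)$ has nonzero Hurewicz image in $H_{d-1}(F;\Q)$.
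\end{definition}

An essential class has infinite order, and its nonzero multiples are essential. If a map of pairs sends $x$ to an essential class, then $x$ is essential. No class is essential for $(X,X)$. The class $\mu_i$ is essential for $(\cp,\pt)$.

\begin{lemma}\label{null}
Let $G$ and $G_A$ be the homotopy fibres of a map $p\colon X\to\Pi$ and of $p|_A$. Assume that $G$ is simply connected and that $G_A\to G$ is null-homotopic. Then every $x\in\pi_d(X)$ of infinite order with $p_*x=0$ is essential for $(X,A)$. The assumption holds if $p$ is a retraction onto $A$.
\end{lemma}

\begin{proof}
Lift $x$ to a class $\tilde x\in\pi_d(G)$, which also has infinite order. The space $F$ is the homotopy fibre of $G_A\to G$, and $\partial x=\partial\tilde x$. As this map is null-homotopic, the connecting map $\Omega G\to F\simeq G_A\times\Omega G$ has a left homotopy inverse. It remains to recall that the rational Hurewicz homomorphism of $\Omega G$ is injective. For a retraction, $G_A$ is contractible and $G$ is simply connected.
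\end{proof}

The next lemma is a form of the classical cup-length argument of Lusternik--Schnirelmann and Schwarz~\cite{Sc}. Cup products were applied to the present problem in the proof of \cite[Theorem~5.2]{AP}.

\begin{lemma}\label{cup}
There is no map $(g_1,\dots,g_k)\colon P\to W$ which has the following properties for all $i$:
\begin{itemize}
\item[(i)] the composite of $g_i$ with the rationalisation $X_i\to(X_i)_\Q$ lifts to the $(d_i-1)$-connected cover $E_i$ of $(X_i)_\Q$;
\item[(ii)] $g_i|_{S^{d_i}}$ is essential for $(X_i,A_i)$;
\item[(iii)] $g_i|_{S^{d_j}}$ is null-homotopic whenever $j<i$ and $d_j=d_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that such a map exists, and let $\tilde g_i\colon P\to E_i$ be the lifts. Let $E'_i\to E_i$ be the homotopy pullback of $(A_i)_\Q\to(X_i)_\Q$. Its homotopy fibre is $(F_i)_\Q$. Since $E_i$ is $(d_i-1)$-connected, there is an exact sequence with rational coefficients
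\[
  H_{d_i}(E_i')\longrightarrow H_{d_i}(E_i)\cong\pi_{d_i}(X_i)\otimes\Q\longrightarrow H_{d_i-1}(F_i),
\]
in which the last map is $\partial$ followed by the Hurewicz homomorphism. By (ii), there is a class $e_i\in H^{d_i}(E_i;\Q)$ which vanishes on $E'_i$ and takes the value $1$ on $\tilde g_i|_{S^{d_i}}$. Put $c_i=\tilde g_i^*e_i$. By (iii), modulo decomposables, $c_i$ equals $s_i$ plus a combination of the $s_j$ with $j>i$. Products of more than $k$ classes of positive degree vanish in $H^*(P)$, so $c_1\cdots c_k=s_1\cdots s_k\neq0$.

Now choose open neighbourhoods $N_i\subset X_i$ which deformation retract onto $A_i$. The open sets $O_i=g_i^{-1}(N_i)$ cover $P$, because the map takes values in $W$. The restriction of $\tilde g_i$ to $O_i$ factors up to homotopy through $E'_i$, so $c_i$ vanishes on $O_i$. Hence $c_1\cdots c_k=0$, a contradiction.
\end{proof}

\begin{lemma}\label{step}
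Let $f=(g_1,\dots,g_k)\colon T\to W$ be a based map. Assume that each $g_j$ is constant on $P^{(j)}$ and that $g_j|_{S^{d_j}}$ is essential for $(X_j,A_j)$. Then $f\circ\omega$ is essential for $(W,W_J)$ for every nonempty $J\subsetneq[k]$.
\end{lemma}

\begin{proof}
Suppose that $f\circ\omega$ has finite order. Then \eqref{multiple} gives a map $P\to W$ whose $j$th component factors through the $(d_j-1)$-connected space $P/P^{(j)}$. This contradicts Lemma~\ref{cup}. So $f\circ\omega$ has infinite order.

Next, $g_j$ factors through $T/P^{(j)}=S^{d_j}\wedge T^{(j)}_+$, where $T^{(j)}$ is the fat wedge in $P^{(j)}$. By the splitting of a suspended product, the inclusion of this space into $P/P^{(j)}=S^{d_j}\wedge P^{(j)}_+$ has a left homotopy inverse. As $\omega$ is null-homotopic in $P$, we get $g_j\circ\omega=0$ for all $j$.

By~\eqref{join}, the map from the fibre of $W_J\to\prod X_j$ to the fibre of $W\to\prod X_j$ is the inclusion of a proper sub-join into $F_1*\dots*F_k$. It is null-homotopic, and its target is simply connected. Hence Lemma~\ref{null} applies.
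\end{proof}

A nonempty set $\sigma\subset I=I(w)$ is called \emph{essential} for a class $x\in\pi_d(\Dj(\sk_I))$ if $x$ is essential for the pair $(\Dj(\sk_I),\Dj(\sk_I-\sigma))$. Such a set is necessarily a face of $\sk$, and its nonempty subsets are essential too.

\begin{proposition}\label{inductive}
Let $x$ be the value of a local system for $w=[w_1,\dots,w_k]$, and let $\sigma_j\subset I_j$ be essential for the value $x_j$ of $w_j$ in this system. If $\sigma_1\sqcup\dots\sqcup\sigma_k\notin\sk$, then $\sigma_J=\bigsqcup_{j\in J}\sigma_j$ is essential for $x$ for every nonempty $J\subsetneq[k]$.
\end{proposition}

\begin{proof}
Take $X_j=\Dj(\sk_{I_j})$ and $A_j=\Dj(\sk_{I_j}-\sigma_j)$. Every face of $\sk_I$ fails to contain some $\sigma_j$, so $\Dj(\sk_I)\subset W$. Likewise $\Dj(\sk_I-\sigma_J)\subset W_J$. By locality, the $j$th component of $f$ is constant on $P^{(j)}$ and restricts to $x_j$ on $S^{d_j}$. Now apply Lemma~\ref{step}.
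\end{proof}

\section{Realisation and minimality}

Proposition~\ref{inductive} leads to a combinatorial test for nontriviality.

\begin{construction}
Define a family $\E_\sk(w)$ of subsets of $I(w)$ recursively. For a letter, $\E_\sk(\mu_i)=\{\{i\}\}$. For $w=[w_1,\dots,w_k]$, the family consists of all nonempty subsets of the sets $\sigma_J$, $J\subsetneq[k]$, where $\sigma_j\in\E_\sk(w_j)$ for all $j\in[k]$ and $\sigma_1\sqcup\dots\sqcup\sigma_k\notin\sk$. Note that $\E_\sk(w)$ depends only on $\sk_{I(w)}$, and that it can only grow when faces are removed from $\sk$.
\end{construction}

Induction on $w$ and Proposition~\ref{inductive} give the following.

\begin{proposition}\label{test}
Assume that $w$ has a local value $x$ in $\sk$. Then every $\sigma\in\E_\sk(w)$ is essential for $x$, and hence is a face of $\sk$. If $\E_\sk(w)\neq\varnothing$, then $\sk$ realises $w$ and all local values have infinite order.\qed
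\end{proposition}

The nontriviality of the canonical value in the next theorem is \cite[Theorem~5.1]{AP}.

\begin{theorem}\label{minimal}
For every bracket $w$, the complex $\pd_w$ realises $w$, and each of its nonempty faces is essential for each local value. No proper subcomplex of $\pd_w$ admits a local defining system for $w$.
\end{theorem}

\begin{proof}
We show by induction that $\E_{\pd_w}(w)$ contains every nonempty face of $\pd_w$. Such a face has the form $\sigma_J$, where $J\subsetneq[k]$ and the $\sigma_j$, $j\in J$, are nonempty faces of $\pd_{w_j}$. For $j\notin J$ let $\sigma_j$ be any vertex of $\pd_{w_j}$. Then $\sigma_1\sqcup\dots\sqcup\sigma_k\notin\pd_w$, and the claim follows. Proposition~\ref{test} now gives the first statement.

If $\sk\subset\pd_w$, then $\E_\sk(w)$ also contains every nonempty face of $\pd_w$. If $w$ has a local value in $\sk$, then all these faces lie in $\sk$ by Proposition~\ref{test}.
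\end{proof}

We also need the following fact about ordinary brackets; see~\cite{PTV} for a general study of these products.

\begin{proposition}\label{ordinary}
An ordinary bracket $w$ is nontrivial in $\sk$ if and only if for each sub-bracket $[w_1,w_2]$ there are $t_1\in I(w_1)$ and $t_2\in I(w_2)$ with $\{t_1,t_2\}\notin\sk$. In this case every vertex of $I(w)$ is essential for the value of $w$.
\end{proposition}

\begin{proof}
The complex assigned to an ordinary bracket is discrete. If the condition fails for $u=[w_1,w_2]$, then $\Delta_u\subset\sk$. So the value of $u$ is zero, and hence so is that of $w$.

Let the condition hold for $w=[w_1,w_2]$. By induction, $t_1$ and $t_2$ are essential for the values of $w_1$ and $w_2$. By Proposition~\ref{inductive}, the value $x$ of $w$ has infinite order. For any $t\in I$, the retraction $\Dj(\sk_I)\to\Dj(\sk_I-t)$ kills $\mu_t$ and hence $x$. So $t$ is essential by Lemma~\ref{null}.
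\end{proof}

\section{Tame products}

In this section defining systems are arbitrary. Without locality, condition (i) of Lemma~\ref{cup} is no longer automatic, and we derive it from a statement about centralisers. For ungraded partially commutative Lie algebras, centralisers were described by Poroshenko~\cite{Por}.

We use the following result of Panov and Ray \cite[Theorem~9.3]{PR}. If $\G$ is a flag complex, then $L=\pi_*(\Omega\Dj(\G))\otimes\Q$ is the graded Lie algebra with generators $\mu_i$ of degree one and relations $[\mu_i,\mu_i]=0$ and $[\mu_i,\mu_j]=0$ for $\{i,j\}\in\G$. It is multigraded by the number of occurrences of each generator.

\begin{lemma}\label{centraliser}
Let $\G$ be a flag complex on $I$. Let $x\in\pi_d(\Dj(\G))$ be the value of an ordinary bracket with support $I$ which is nontrivial in $\G$. If $a\in\pi_q(\Dj(\G))\otimes\Q$, $2<q<d$, and $[a,x]=0$, then $a=0$.
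\end{lemma}

\begin{proof}
View $a$ and $x$ as elements of $L$. By Proposition~\ref{ordinary}, $x$ is nonzero in $L$ and the graph of non-edges of $\G$ is connected. Suppose that $a\ne0$. Since $x$ is multihomogeneous, we may assume that $a$ is multihomogeneous too. Its degree is $q-1<d-1=|I|$, so it does not involve all the generators. Hence there is a non-edge $\{s,t\}$ such that $a$ involves $\mu_s$ but not $\mu_t$.

First we show that the Lie subalgebra $\langle a\rangle$ generated by $a$ has enveloping algebra the polynomial ring $\Q[a]$. The space $\Dj(\G)$ is the space $W$ for the two pairs $(\Dj(\G-s),\Dj(\lk s))$ and $(\cp,\pt)$. The map $\Dj(\G)\to\Dj(\G-s)\times\cp$ is onto on homotopy groups. It kills $a$, because $a$ involves $\mu_s$ and $q>2$. By~\eqref{join} its fibre is a simply connected suspension. So $a$ lies in a free Lie subalgebra of $L$, and the claim follows.

Let $L'\subset L$ be generated by all the $\mu_i$ with $i\ne t$, and let $L''\subset L'$ be generated by the neighbours of $t$. Put $M=UL'\otimes_{UL''}\Q$. The formula $p\otimes1\mapsto\operatorname{ad}(p)\mu_t$ defines a map of $L'$-modules $M\to L$. Its image contains $x$, as $x$ has degree one in $\mu_t$. This map is injective. Indeed, regard $M$ as an abelian Lie algebra with $1\otimes1$ in degree one. The presentation of $L$ gives a homomorphism $L\to L'\ltimes M$ which is the identity on $L'$ and sends $\mu_t$ to $1\otimes1$, and this provides a left inverse.

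We have $\langle a\rangle\cap L''=0$, because $s$ is not a neighbour of $t$. By the Poincar\'e--Birkhoff--Witt theorem, $M$ is a free module over $U\langle a\rangle=\Q[a]$. Therefore $[a,x]\ne0$, a contradiction.
\end{proof}

\begin{lemma}\label{lift}
Let $X$ be simply connected of finite type, and let $g\colon P\to X$ be zero on $H^2$. Put $x=g|_{S^{d_i}}$. Assume that $[a,x]\ne0$ for all nonzero $a\in\pi_q(X)\otimes\Q$ with $2<q<d_i$. Then $P\to X_\Q$ lifts to the $(d_i-1)$-connected cover.
\end{lemma}

\begin{proof}
Let $(\Lambda V,\delta)$ be the minimal Sullivan model of $X$. As $P$ is formal, $g$ is represented by a morphism $\varphi\colon(\Lambda V,\delta)\to(H^*(P;\Q),0)$. It suffices to show that $\varphi(V^{<d_i})=0$, for then the map from $P$ to the $(d_i-1)$st Postnikov section of $X_\Q$ is null-homotopic.

Suppose that $q<d_i$ is the least degree with $\varphi(V^q)\ne0$; then $q>2$. Choose a monomial $s_J$ which occurs in $\varphi(V^q)$, and note that $i\notin J$. Its coefficient is a nonzero functional on $V^q$, that is, an element $a\in\pi_q(X)\otimes\Q$. The coefficient of $s_i$ in $\varphi|_{V^{d_i}}$ is $x$. No $s_{J'}$ with $J'\subsetneq J$ occurs in $\varphi(V)$. So $s_J\cdot s_i$ is the only way of writing $s_{J\cup i}$ as a product of two or more monomials occurring in $\varphi(V)$.

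For $v\in V^{q+d_i-1}$, the coefficient of $s_{J\cup i}$ in $\varphi(\delta v)=0$ is therefore the value of the quadratic part of $\delta v$ on $(a,x)$. Up to sign this is the value of $v$ on $[a,x]$, see \cite[Proposition~13.16]{FHT}. Thus $[a,x]=0$, a contradiction.
\end{proof}

The next theorem extends \cite[Theorem~5.2]{AP} from single to elementary arguments.

\begin{theorem}\label{criterion}
Let $w=[w_1,\dots,w_k]$, where the $w_j$ are elementary and nontrivial in $\sk$.
\begin{itemize}
\item[(a)] The bracket $w$ has a value in $\sk$ if and only if $\pd_w\subset\sk$.
\item[(b)] If $\Delta_w\subset\sk$, then the canonical value is zero. Otherwise all values of $w$ have infinite order.
\end{itemize}
\end{theorem}

\begin{proof}
We prove the following claim: \emph{if $g\colon P\to\Dj(\sk)$ restricts on each $S^{d_j}$ to a nonzero multiple of a value of $w_j$, then $\Delta_w\subset\sk$.} Statement (b) follows from the claim and~\eqref{multiple}. For $k\ge3$, statement (a) follows by applying the claim to each $f|_{P^{(j)}}$, since $\pd_w$ is the union of the joins of $k-1$ of the complexes $\pd_{w_l}$. For $k=2$ we have $\pd_w=\pd_{w_1}\sqcup\pd_{w_2}$, which lies in $\sk$ by Lemma~\ref{basic}(b).

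Suppose that the claim fails. Then there are nonempty faces $\sigma_j\in\pd_{w_j}$ whose union is not in $\sk$. Order the arguments so that the ordinary ones come first. If $w_j$ is ordinary, let $\G_j$ be the flag complex with the same $1$-skeleton as $\sk_{I_j}$. By Proposition~\ref{ordinary}, $w_j$ is nontrivial in $\G_j$. Otherwise $w_j$ is single, and we put $\G_j=\sk_{I_j}=\pd(I_j)$; in this case $\mathcal Z_{\G_j}=S^{d_j}$. Let $X_j=\Dj(\G_j)$ and $A_j=\Dj(\G_j-\sigma_j)$. Composing $g$ with the map $\Dj(\sk)\to\Dj(\sk_I)\subset W$ gives $(g_1,\dots,g_k)\colon P\to W$. We check the conditions of Lemma~\ref{cup}.

(ii) For ordinary $w_i$ this is Proposition~\ref{ordinary}. Otherwise $g_i|_{S^{d_i}}$ is a nonzero element of $\pi_{d_i}(X_i)\cong\Z$ by Lemma~\ref{basic}(b). It is thus a nonzero rational multiple of the canonical value, and Theorem~\ref{minimal} applies.

(i) There is nothing to prove if $w_i$ is a letter. Otherwise $g_i$ is zero on $H^2$, because the two-dimensional factors of $P$ correspond to letters outside $I_i$. Now apply Lemma~\ref{lift}. Its assumption holds by Lemma~\ref{centraliser} if $w_i$ is ordinary. In the remaining case it holds because $\pi_q(X_i)=0$ for $2<q<d_i$.

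(iii) Let $j<i$ and $d_j=d_i$. The map $\Dj(\sk)\to X_i$ kills the letters of $w_j$. If $w_j$ is ordinary, it therefore kills the value of $w_j$. If not, then neither is $w_i$, so both are single. The value of $w_j$ factors through a fat wedge of $2$-spheres of dimension $d_j-1$. The map from this fat wedge to $X_i$ is zero on $H^2$, so it lifts to $\mathcal Z_{\G_i}=S^{d_i}$ and is null-homotopic.

This contradicts Lemma~\ref{cup}.
\end{proof}

\begin{theorem}\label{tame}
Let $w$ be tame, and let its elementary sub-brackets be nontrivial in $\sk$. If $w$ has a value in $\sk$, then $\pd_w\subset\sk$. In particular, $\pd_w$ lies in every complex which realises $w$ in either sense.
\end{theorem}

\begin{proof}
We use induction on $w$; the case of a letter is clear. If $w=[w_1,w_2]$, then $w_1$ and $w_2$ are tame and have values, and $\pd_w=\pd_{w_1}\sqcup\pd_{w_2}$. If $w$ has length at least three, apply Theorem~\ref{criterion}(a). The last statement follows from Lemma~\ref{basic}(a).
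\end{proof}

\section{Exchange of arguments and the main theorem}

Let $C$, $\{a\}$, $B$ be disjoint nonempty index sets, and let $z_i$, $i\in C\sqcup\{a\}\sqcup B$, be brackets with disjoint supports. Write $z_C$ and $z_B$ for the corresponding lists of brackets, and put
\begin{equation}\label{uu}
  u=\bigl[[z_C,z_a],z_B\bigr],\qquad u'=\bigl[[z_C,z_B],z_a\bigr].
\end{equation}
Let $\M$ be the complex on $C\sqcup\{a\}\sqcup B$ with exactly two missing faces, $C\cup\{a\}$ and $C\cup B$. Let $\sk_u$ be the substitution of the complexes $\pd_{z_i}$ into $\M$. It contains both $\pd_u$ and $\pd_{u'}$.

The following relation is a case of the identity of~\cite{GSS} for a partition into three parts, in which the third term vanishes; see also~\cite{KMY}. We give a direct proof.

\begin{lemma}\label{exchange}
The canonical values of $u$ and $u'$ in $\sk_u$ are equal up to sign.
\end{lemma}

\begin{proof}
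Let $D_i$ be a disc whose dimension is that of $z_i$, with a base point $*$ on its boundary. The products $D_C$, $D_a$, $D_B$ are discs of dimensions $\gamma,\alpha,\beta\geq2$. The canonical values of the $z_i$ are maps $(D_i,\partial D_i)\to(\Dj(\pd_{z_i}),\pt)$. They induce a map to $\Dj(\sk_u)$ from the polyhedral product
\[
  Z=(\underline D,\underline{\partial D})^\M=(\partial D_C\times D_a\times D_B)\cup(D_C\times\partial D_a\times\partial D_B)
  \simeq S^{\gamma-1}*(S^{\alpha-1}\times S^{\beta-1}).
\]
Put $n=\gamma+\alpha-1$ and $N=\gamma+\alpha+\beta-2$. Choose a relative homeomorphism $\kappa\colon(D^n,\partial D^n)\to(\partial(D_C\times D_a),*)$. By construction, the canonical value of $u$ is, up to sign, the image of
\[
  \theta=\kappa\times\mathrm{id}\colon\ S^N=\partial(D^n\times D_B)\longrightarrow
  \bigl(\partial(D_C\times D_a)\times\partial D_B\bigr)\cup(*\times D_B)\subset Z.
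\]
The canonical value of $u'$ is the image of the map $\theta'$ obtained by interchanging $D_a$ and $D_B$. We show that $\theta=\pm\theta'$ in $\pi_N(Z)$.

Let $p_1\colon Z\to\partial(D_C\times D_a)$ and $p_2\colon Z\to\partial(D_C\times D_B)$ be the projections. Let $p_3\colon Z\to S^N$ collapse the complement of the open cell $\operatorname{int}D_C\times(\partial D_a\setminus*)\times(\partial D_B\setminus*)$. The map $p_1\theta$ extends over $D^n\times D_B$, and $p_2\theta$ is not surjective, so both are null-homotopic. The map $p_3\theta$ has degree $\pm1$, since $\theta$ maps the preimage of the open cell homeomorphically onto it. The same conclusions hold for $\theta'$.

It remains to see that
\[
  (p_1,p_2,p_3)\colon Z\longrightarrow S^{\gamma+\alpha-1}\times S^{\gamma+\beta-1}\times S^N
\]
is injective on $\pi_N$. The space $Z$ is simply connected, and its reduced homology is free of rank three, in degrees $\gamma+\alpha-1$, $\gamma+\beta-1$ and $N$. The inclusions of $\partial(D_C\times D_a)$ and $\partial(D_C\times D_B)$, together with $\theta$, show that the homology classes of the three factors lie in the image. All other cells of the product have dimension at least $N+\gamma\ge N+2$. So the map is a homology isomorphism in degrees at most $N+1$, and hence an isomorphism on $\pi_N$.
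\end{proof}

\begin{construction}\label{sharpcomplex}
A bracket which is not elementary has at least two sub-brackets other than letters, and one of them has length at least three. So it contains two brackets, one an argument of the other, whose lengths add up to at least five. In other words, it has a sub-bracket $u$ of the form~\eqref{uu} with $|C|\ge2$ or $|B|\ge2$.

Let $w$ be any bracket containing such a $u$. Let $w'$ be obtained from $w$ by replacing $u$ with $u'$. Let $\sk^\sharp$ be obtained by the recursion defining $\pd_w$, with $\sk_u$ in place of $\pd_u$. Then $\sk^\sharp\supset\pd_w\cup\pd_{w'}$. We record two more properties.

(1) \emph{There is an edge $\varepsilon\subset I(u)$ which lies in $\pd_w$ but not in $\pd_{w'}$.} Join a vertex of $I(z_a)$ to a vertex of $I(z_i)$, where $i\in C$ if $|C|\geq2$, and $i\in B$ otherwise. This edge lies in $\pd_u$. It does not lie in $\pd_{u'}=\pd_{[z_C,z_B]}\sqcup\pd_{z_a}$, which is a full subcomplex of $\pd_{w'}$.

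(2) \emph{The family $\E_{\sk^\sharp}(v)$ is nonempty for every sub-bracket $v$ of $w$.} Choose vertices $t_i\in I(z_i)$, and let $t_C=\{t_i:i\in C\}$ and $t_B=\{t_i:i\in B\}$. By the proof of Theorem~\ref{minimal}, $\{t_i\}\in\E_{\sk^\sharp}(z_i)$. Since $t_C\cup\{t_a\}\notin\sk^\sharp$, we have $t_C\in\E_{\sk^\sharp}([z_C,z_a])$. Since $t_C\cup t_B\notin\sk^\sharp$, we have $\E_{\sk^\sharp}(u)\ne\varnothing$. For any other sub-bracket, a subset of its support which meets the supports of all its arguments is a non-face of $\sk^\sharp$. So the claim follows by induction.
\end{construction}

\begin{theorem}\label{main}
The following conditions on a bracket $w$ are equivalent:
\begin{itemize}
\item[(a)] $\pd_w$ is the smallest complex realising $w$;
\item[(b)] there is a smallest complex realising $w$;
\item[(c)] $w$ is tame.
\end{itemize}
If $w$ is not tame, then it is realised, with all local values of infinite order, by a complex on $I(w)$ which omits a two-dimensional face of $\pd_w$.
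\end{theorem}

\begin{proof}
Conditions (a) and (b) are equivalent by Theorem~\ref{minimal}. Condition (c) implies (a) by Theorems~\ref{minimal} and~\ref{tame}. It remains to prove the last statement.

If $w$ is not tame, it has a sub-bracket $v$ of length at least three with a non-elementary argument. Choose $u$ inside this argument as in Construction~\ref{sharpcomplex}, and put
\begin{equation}\label{counter}
  \sk=\sk_u\cup\pd_{w'}\subset\sk^\sharp.
\end{equation}

We construct a local system for $w$ in $\sk$. For $u$, and for the sub-brackets whose support is disjoint from $I(u)$, take the canonical systems. For the sub-brackets strictly containing $u$, take the corresponding maps of the canonical system for $w'$. These maps fit together by Lemma~\ref{exchange}, after composing them with reflections of spheres where a sign has to be corrected. The system is local because $I(u')=I(u)$. By property~(2), $\E_\sk(w)\supset\E_{\sk^\sharp}(w)\ne\varnothing$. Proposition~\ref{test} shows that $\sk$ realises $w$ and that all local values have infinite order.

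Let $t$ be a vertex in the support of another argument of $v$. The triangle $\varepsilon\cup\{t\}$ meets the supports of only two arguments of $v$, so it lies in $\pd_v\subset\pd_w$. It does not lie in $\sk_u$, because $t\notin I(u)$. It does not lie in $\pd_{w'}$, by property~(1).
\end{proof}

\begin{example}\label{six}
Every bracket with at most five letters is tame. Up to relabelling, exactly two brackets with six letters are not.

For $w=\bigl[[[\mu_1,\mu_2,\mu_3],\mu_4],\mu_5,\mu_6\bigr]$ take $C=\{1,2\}$, $a=3$, $B=\{4\}$. The complex~\eqref{counter} has the maximal faces
\[
  134,\ 234,\ 125,\ 126,\ 145,\ 146,\ 245,\ 246,\ 35,\ 36,\ 56.
\]
It omits the face $135$ of $\pd_w$.

For $w=\bigl[[[\mu_1,\mu_2],\mu_3,\mu_4],\mu_5,\mu_6\bigr]$ take $C=\{1\}$, $a=2$, $B=\{3,4\}$. The maximal faces are now
\[
  234,\ 135,\ 136,\ 145,\ 146,\ 345,\ 346,\ 25,\ 26,\ 56.
\]
This complex has the same $1$-skeleton as $\pd_w$, but seven triangles instead of ten. So the conjecture also fails if complexes are compared up to isomorphism or by the number of faces.
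\end{example}

The class of arguments in Theorem~\ref{criterion}(b) cannot be enlarged.

\begin{theorem}\label{sharp}
Let $w=[w_1,\dots,w_k]$, where $w_1$ is not elementary. Then there is a complex $\sk\supset\pd_w$ which realises every $w_j$, such that the canonical value of $w$ is zero but $\Delta_w\not\subset\sk$.
\end{theorem}

\begin{proof}
Choose $u$ inside $w_1$ as in Construction~\ref{sharpcomplex}, and put $\sk=\sk^\sharp\cup\Delta_{w'}$. We have $\sk_{I_j}=\sk^\sharp_{I_j}$, so $\sk$ realises each $w_j$ by property~(2) and Proposition~\ref{test}. The homotopy of Lemma~\ref{exchange} takes place in $\Dj(\sk_u)$. Passing to products, we see that the canonical values of $w$ and $w'$ agree up to sign in $\Dj(\sk^\sharp)$. The latter value is zero in $\Dj(\sk)$. Finally, for vertices $t_j\in I_j$, the face $\varepsilon\cup\{t_2,\dots,t_k\}$ of $\Delta_w$ lies neither in $\sk^\sharp$ nor in $\Delta_{w'}$.
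\end{proof}

\section{Products with full indeterminacy}\label{classical}

We now drop locality in the nontriviality statements, for brackets with enough letters. Cohomology has rational coefficients. We use the model $\zk=(S^\infty,S^1)^\sk$, which is a principal torus bundle over $\Dj(\sk)$.

Let $w$ be a bracket other than a letter, with support $I$. Call a nonempty set $\sigma\subset I$ \emph{visible} for $w$ if, for every value $x$ of $w$ in $\sk_I$, some class in $H^d(\mathcal Z_{\sk_I},\mathcal Z_{\sk_I-\sigma})$ is nonzero on the Hurewicz image of $x$. Here $\mathcal Z_{\sk_I-\sigma}$ denotes the part of the bundle over $\Dj(\sk_I-\sigma)$. Nonempty subsets of a visible set are visible. The retraction onto $\Dj(\sk_I)$ takes values of $w$ to values of $w$. So if a visible set exists, then all values of $w$ in $\sk$ have infinite order.

\begin{lemma}\label{visible}
Let the arguments of $w$ be brackets $w_1,\dots,w_q$ other than letters, $q\geq0$, together with the letters $\mu_i$, $i\in R$, where $R\ne\varnothing$. Let $\sigma_j$ be visible for $w_j$, and assume that $\tau=\sigma_1\sqcup\dots\sqcup\sigma_q\sqcup R\notin\sk$. Then $\tau\setminus r$ is visible for $w$ for every $r\in R$.
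\end{lemma}

\begin{proof}
We may assume that $\sk=\sk_I$. Let $Y\to\Dj(\sk)$ be the principal torus bundle with Euler classes $v_i$, $i\notin R$, and let $Y_\sigma$ be its part over $\Dj(\sk-\sigma)$. Then $Y_\sigma\cup Y_{\sigma'}=Y_{\sigma\cup\sigma'}$ and $Y_\tau=Y$. Take a defining system for $w$. Its last map kills the classes $v_i$ with $i\notin R$, so it lifts to a map $f\colon T\to Y$.

By visibility, the projections $Y\to\mathcal Z_{\sk_{I_j}}$ give classes $e_j\in H^{d_j}(Y,Y_{\sigma_j})$ which take the value $1$ on $f|_{S^{d_j}}$. For $l\le q$, $l\ne j$, the last map of the system for $w_l$ becomes zero on $H^2$ after projecting to $\Dj(\sk_{I_j})$. It therefore lifts to $\mathcal Z_{\sk_{I_j}}$. The attaching map of the top cell is zero in the homology of a fat wedge, so $e_j$ vanishes on $f|_{S^{d_l}}$. Thus $f^*e_j=s_j$ modulo decomposables. For $i\in R$, the class $v_i\in H^2(Y,Y_{\{i\}})$ pulls back to the generator of the corresponding factor, which we denote by $s_{(i)}$. Put
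\[
  c=e_1\cdots e_q\prod_{i\in R\setminus r}v_i\in H^{d-1}(Y,Y_{\tau\setminus r}).
\]
The restriction $H^*(P)\to H^*(T)$ is an isomorphism in degrees at most $d$. The unique extension $\bar c\in H^{d-1}(P)$ of $f^*c$ satisfies $\bar c\,s_{(r)}=\pm s_1\cdots s_k\ne0$.

On the other hand, $c\,v_r$ comes from $H^{d+1}(Y,Y_\tau)=0$. Let $Y'\to Y$ be the circle bundle with Euler class $v_r$. By the Gysin sequence of the pair, $c$ is the image of a class $e\in H^d(Y',Y'_{\tau\setminus r})$ under integration over the fibre.

Let $P'\to P$ be the circle bundle with Euler class $s_{(r)}$, and let $T'$ be its part over $T$. Then $f$ is covered by a map $f'\colon T'\to Y'$, and $\omega$ lifts to $\omega'\colon S^d\to T'$. The coboundary $H^d(T')\to H^{d+1}(P',T')\cong\Q$ is evaluation on $\omega'$. If $e$ vanished on $f'\circ\omega'$, then $f'^*e$ would extend over $P'$. The integral of this extension over the fibre would be $\bar c$, and the Gysin sequence would give $\bar c\,s_{(r)}=0$. So $e$ is nonzero on $f'\circ\omega'$, and its pullback along $\zk\to Y'$ is the required class.
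\end{proof}

\begin{theorem}\label{full}
Assume that every sub-bracket of $w$ other than a letter has a letter among its arguments. Then $\pd_w$ realises $w$ in the classical sense. It is the smallest complex which does so if and only if $w$ is tame.
\end{theorem}

\begin{proof}
We may assume that $w$ is not a letter. In $\pd_w$, a subset of the support of a sub-bracket which meets the supports of all its arguments is a non-face. By Lemma~\ref{visible} and induction, every sub-bracket other than a letter has a visible set. So $\pd_w$ realises $w$ in the classical sense. If $w$ is tame, it is the smallest such complex by Theorem~\ref{tame}.

Let $w$ be not tame, and consider the complex~\eqref{counter}, with $z_a$ chosen to be a letter. We know that $w$ has a value in it and that it does not contain $\pd_w$. We repeat the proof of property~(2) with visible sets. Let $t_i$ be a visible vertex for $z_i$, or its only vertex if $z_i$ is a letter. Lemma~\ref{visible} with $\tau=t_C\cup\{t_a\}$ and $r=t_a$ shows that $t_C$ is visible for $[z_C,z_a]$. The list $z_B$ contains a letter, so the same lemma with $\tau=t_C\cup t_B$ gives a visible set for $u$. The other sub-brackets are treated as in $\pd_w$. Hence all values of $w$ have infinite order.
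\end{proof}

In particular, both complexes of Example~\ref{six} are counterexamples in the classical sense. The following question remains open.

\begin{problem}
Does Theorem~\ref{full} hold for brackets which contain a sub-bracket of length at least two with no letter among its arguments?
\end{problem}

\end{document}
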